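\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Pac}{P_{\mathrm{ac}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vel}{\mathsf v}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title[Time decay with variable leading coefficients]{Time-Decay Estimates for Higher-Order Schr\"odinger Operators with Variable Leading Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a self-adjoint elliptic operator of order $2m\ge4$ on $\R^n$, $n\ge2$, with smooth coefficients. Suppose that $H=(-\Delta)^m$ outside a compact set and that its Hamilton flow is non-trapping. We prove that
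\[
\|e^{-itH}\Pac(H)\|_{L^1\to L^\infty}\sim\|e^{-|t|H}\Pac(H)\|_{L^1\to L^\infty},\qquad |t|\gg1,
\]
and that two integers attached to zero energy determine the exact order of both sides. Conjugate points, zero resonances and embedded eigenvalues are all allowed. For small times we obtain the bound $|t|^{-n/2m}+|t|^{-(2n-1)/(4m-2)}$, which is sharp in this class.

Consequently the free rate $|t|^{-n/2m}$ holds at all times for $(-\Delta_g)^m$, for every non-trapping metric $g$ that is Euclidean near infinity, if and only if $n\le m$. The fourth-order equation in the plane is the borderline case. The large-time result also holds under hyperbolic trapping with negative pressure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper concerns pointwise decay for
\[
i\partial_tu=Hu,\qquad u(0)=f,\qquad (t,x)\in\R\times\R^n,
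\]
where $H$ is an elliptic operator of order $2m\geq4$ whose coefficients, including the leading ones, vary on a compact set. Fourth-order equations of this kind describe higher-order dispersion \cite{Ka}, and the coefficients vary as soon as the medium is inhomogeneous.

For $H_0=(-\Delta)^m$ one has
\begin{equation}\label{free}
\|H_0^{\frac\alpha{2m}}e^{-itH_0}\|_{L^1\to L^\infty}\sim|t|^{-\frac{n+\alpha}{2m}},\qquad -n<\alpha\le n(m-1);
\end{equation}
see \cite{BKS,WY} for $m=2$. Much is known about the stability of \eqref{free} under the addition of a potential. The second-order theory is represented by \cite{JSS,Sch}. For $\Delta^2+V$, dimensions one to four are treated in \cite{SWY,LSY,EGT,GT}, and general $m$ in \cite{FSWY,CHHZ,EGG,CSWY}. Wan and Yao \cite{WY} recently obtained decay estimates for $\Delta^2+V$ on $\R^2$ for every kind of threshold singularity. In all these works the principal part is constant, and the high-energy analysis relies on this.

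When the leading coefficients vary, rays can refocus. A compactly supported perturbation of the Euclidean metric has conjugate points unless it is flat \cite{Cr}, and for the second-order equation conjugate points obstruct the $L^1\to L^\infty$ estimate \cite{HW}. Jia and Zhang \cite{JZ} have quantified the loss of decay and of derivatives in terms of their multiplicity. The variable-coefficient theory has therefore concentrated on Strichartz estimates, which need dispersion only microlocally or for short times; see \cite{ST,BGT} and, for higher orders, \cite{Di}.

We show that this obstruction largely disappears at higher order. For example, if $g$ is any non-trapping metric on $\R^2$ that is Euclidean outside a compact set, then
\begin{equation}\label{surface}
\|e^{-it\Delta_g^2}\|_{L^1\to L^\infty}\lesssim|t|^{-1/2},\qquad t\neq0,
\end{equation}
however degenerate the caustics of $g$ are. In every dimension, focusing has no effect on the large-time rate, which is that of the heat semigroup. For small times it can have an effect precisely when $n>m$. To our knowledge these are the first global $L^1\to L^\infty$ estimates without loss for general non-trapping perturbations of the principal part in dimensions $n\ge2$.

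\subsection{Some notations}
\begin{itemize}
\item Throughout, $n,m\ge2$, $N=2m$, $D=-i\nabla$ and $\Sp=\Sp^{n-1}$. Also $\la x\ra=(1+|x|^2)^{1/2}$ and $B_r=\{|x|<r\}$.
\item $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Constants may depend on $H$, on $\alpha$ and on fixed cutoffs.
\item $\|\cdot\|_{p\to q}$ is the norm from $L^p$ to $L^q$, and $O(h^\infty)$ means $O(h^K)$ for every $K$.
\item $\Pac=\Pac(H)$ is the projection onto the absolutely continuous subspace.
\end{itemize}

\subsection{Main results}
We always assume the first of the following conditions.
\begin{itemize}
\item[(H1)] $H=\sum_{|\gamma|\le N}A_\gamma(x)D^\gamma$ is formally self-adjoint, its principal symbol $p(x,\xi)$ is positive for $\xi\ne0$, and the coefficients of $W=H-H_0$ belong to $C_c^\infty(B_1)$.
\item[(H2)] Every trajectory of the Hamilton flow $\Phi_T$ of $p$ with $\xi\neq0$ satisfies $|x(T)|\to\infty$ as $T\to\infty$.
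\end{itemize}
The choice of the ball $B_1$ is a normalization. No convexity of $p$ is required. If $g$ is a metric that is Euclidean outside a compact subset of $B_1$, then $(-\Delta_g)^m$ satisfies (H1) after conjugation by $(\det g)^{1/4}$. This changes $L^p$ norms only by constants.

Let $\phi(x,\lambda,\omega)$ be the distorted plane wave of $H$ with energy $\lambda^N$ and direction $\omega\in\Sp$ (Section~\ref{dpw}), and put
\[
\Theta(\lambda)=1+\|\phi(\cdot,\lambda,\cdot)\|_{L^2(B_3\times\Sp)}.
\]

\begin{definition}
The \emph{threshold type} of $H$ is the pair of integers $(a,b)$ such that
\[
\Theta(\lambda)\sim\lambda^{-a}|\log\lambda|^{b}\qquad(\lambda\to0^+).
\]
\end{definition}

By Proposition~\ref{type} this pair always exists and satisfies
\begin{equation}\label{ab}
0\le2a\le n,\qquad b\ge0\ \text{ if }a=0,\qquad b\le-1\ \text{ if }2a=n.
\end{equation}
Define
\[
\mathcal D_\alpha(t)=\begin{cases}|t|^{-\frac{n+\alpha-2a}{2m}}(\log|t|)^{2b},&n+\alpha>2a,\\[2pt]
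(\log|t|)^{2b+1},&\alpha=0,\ n=2a.\end{cases}
\]
We call $\alpha$ \emph{admissible} in these two cases, so $\alpha=0$ is always admissible. Finally, set
\[
\alpha_*=n(m-1)-\tfrac{n-1}2>0.
\]

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}, and let $\alpha<\alpha_*$ be admissible. There is $t_0\ge2$ such that the following hold.

{\rm(i)} For $|t|\ge t_0$,
\[
\|H^{\frac\alpha{2m}}e^{-itH}\Pac\|_{1\to\infty}\sim\mathcal D_\alpha(t)\sim\|H^{\frac\alpha{2m}}e^{-|t|H}\Pac\|_{1\to\infty}.
\]

{\rm(ii)} For $0<|t|\le t_0$,
\[
\|H^{\frac\alpha{2m}}e^{-itH}\Pac\|_{1\to\infty}\lesssim|t|^{-\frac{n+\alpha}{2m}}+|t|^{-\frac{n+\alpha-1/2}{2m-1}}.
\]
The first term dominates as $t\to0$ if and only if $n+\alpha\le m$.
\end{theorem}

The type can be identified without computation for two basic classes.

\begin{theorem}\label{freerate}
Assume {\rm(H1)}, and suppose that either
\begin{itemize}
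\item[(a)] $H=(-\Delta_g)^m$, or
\item[(b)] $n<2m$ and $\la Hu,u\ra\ge c\|(-\Delta)^{m/2}u\|_2^2$ for some $c>0$.
\end{itemize}
Then $(a,b)=(0,0)$, and in case {\rm(a)} $\Pac=I$. If {\rm(H2)} also holds, then
\[
\|H^{\frac\alpha{2m}}e^{-itH}\Pac\|_{1\to\infty}\lesssim|t|^{-\frac{n+\alpha}{2m}}
\]
for $|t|\ge1$ when $-n<\alpha<\alpha_*$, and for all $t\ne0$ when $-n<\alpha\le m-n$.
\end{theorem}

This contains \eqref{surface}. Case (b) covers anisotropic, inhomogeneous plate operators $\sum\partial_i\partial_jc^{ijkl}(x)\partial_k\partial_l+V$ on $\R^2$, with a positive definite tensor $c$ and $V\ge0$.

Neither threshold in $\alpha$ can be raised.

\begin{theorem}\label{sharp}
There are non-trapping metrics $g_1,g_2$, Euclidean outside a compact subset of $B_1$ and arbitrarily close to the Euclidean metric in $C^\infty$, with the following properties.

{\rm(i)} If $H=(-\Delta_{g_1})^m$ and $\alpha>-n$, then
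\[
\|H^{\frac\alpha{2m}}e^{-itH}\|_{1\to\infty}\gtrsim|t|^{-\frac{n+\alpha-1/2}{2m-1}},\qquad0<|t|\ll1.
\]

{\rm(ii)} If $H=(-\Delta_{g_2})^m$ and $\alpha>\alpha_*$, then $H^{\frac\alpha{2m}}e^{-itH}$ is unbounded from $L^1$ to $L^\infty$ for every $t\neq0$.
\end{theorem}

For instance, on $\R^3$ the optimal small-time rate for $\Delta_g^2$ is $|t|^{-5/6}$, while the large-time rate is $|t|^{-3/4}$.

Some trapping is permitted at large times. Let $R(\lambda)$ be the continuation of $(H-\lambda^N)^{-1}$ from small positive $\arg\lambda$, and consider the following condition.
\begin{itemize}
\item[(H3)] There is $\lambda_1$ such that, for each $\chi\in C_c^\infty(\R^n)$, $\chi R(\lambda)\chi$ has no poles on $[\lambda_1,\infty)$ and $\|\partial_\lambda^j\chi R(\lambda)\chi\|_{2\to2}\le C_j\lambda^K$ there, with $K$ independent of $j$.
\end{itemize}

\begin{theorem}\label{trap}
Under {\rm(H1)} and {\rm(H3)}, Theorem~\ref{main}{\rm(i)} holds for all admissible $\alpha<\alpha_*-\frac12=n(m-\frac32)$, and in particular for $\alpha=0$.
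\end{theorem}

Suppose that the geodesic flow of $g$ is hyperbolic on its trapped set, and that the topological pressure of $-\frac12$ times the infinitesimal unstable Jacobian is negative. By \cite{NZ}, $\chi(-\Delta_g-\lambda^2)^{-1}\chi$ is then holomorphic and polynomially bounded in a strip around some half-line $[\lambda_1,\infty)$. Partial fractions and Cauchy's estimates give (H3) for $(-\Delta_g)^m$. Thus $e^{-it(-\Delta_g)^m}$ decays like $|t|^{-n/2m}$ as $|t|\to\infty$ in this case too.

\begin{remark}
We compare with \cite[Theorem 1.2]{WY}, where $n=m=2$.
\begin{itemize}
\item The types $(0,0)$, $(0,1)$ and $(1,-1)$ give the rates $|t|^{-1/2}$, $|t|^{-1/2}(\log|t|)^2$ and $(\log|t|)^{-1}$ that appear there. Theorem~\ref{main} gives two-sided bounds for every type, order and dimension, and allows positive eigenvalues.
\item For potentials the free range is $-2<\alpha\le2$. Under perturbations of the principal part, the range $-2<\alpha\le0$ survives for all times and $0<\alpha<3/2$ survives for large times. The range $\alpha>3/2$ does not survive at any time.
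\item Our perturbations are smooth and compactly supported, whereas \cite{WY} allows bounded potentials with polynomial decay. We do not describe $(a,b)$ through solutions of $H\phi=0$, and we leave the endpoint $\alpha=\alpha_*$ open.
\end{itemize}
\end{remark}

\subsection{The ideas of the proof}
Waves of frequency $1/h$ cross the perturbation in time $t\sim h^{N-1}$. At that time the trivial bound for their kernel is $h^{-n}$, and the free rate is $t^{-n/N}=h^{-n+n/N}$. Focusing can cancel the dispersion in all $n-1$ angular directions. It cannot cancel it in the radial direction, because different frequencies travel along the same ray at different speeds. This leaves the bound $h^{-n+1/2}$, which suffices exactly when $n\le m$.

That each degenerate direction costs $h^{-1/2}$ is classical in the theory of Fourier integral operators, and it underlies \cite{JZ}. The main task is to keep the radial gain, together with almost the full decay in time, uniformly in the positions of source and observer. We use a Duhamel formula with commutators, in the spirit of \cite{ST}, and the wave packets of \cite{CR,KT}. A change of variables based on the homogeneity of $p$ then turns the radial dependence into motion along a straight line.

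At low energy we do not expand the resolvent case by case. Following Vainberg \cite{Va} and M\"uller--Strohmaier \cite{MS}, we only show that it is a quotient of power series in $\lambda$ and $\lambda\log\lambda$; see \cite{SW} for a related study of generalized eigenfunctions. Positivity of the spectral measure then shows that the size of a distorted plane wave on $B_3$ controls it on all of $\R^n$.

\section{Resolvent expansions}

\subsection{Free resolvent}
Let $\Sigma=\{\lambda\neq0:|\arg\lambda|<\pi/(4m)\}$ and $\lambda_k=e^{i\pi k/m}\lambda$. For $\lambda\in\Sigma$ with $\im\lambda>0$,
\[
R_0(\lambda)=(H_0-\lambda^N)^{-1}=\frac1{m\lambda^N}\sum_{k=0}^{m-1}\lambda_k^2(-\Delta-\lambda_k^2)^{-1}.
\]
Its convolution kernel $G_\lambda(x)=\lambda^{n-N}F(\lambda|x|)$ continues holomorphically to $\Sigma$. The series and asymptotics of the Hankel functions give
\begin{gather}
F(z)=F_0(z^2)+z^{N-n}F_1(z^2)+z^{(N-n)_+}F_2(z^2)\log z,\label{Fsmall}\\
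|\partial_z^j(e^{-iz}F(z))|\lesssim|z|^{-\frac{n-1}2-j},\qquad z\in\Sigma,\ |z|\ge1.\label{Flarge}
\end{gather}
Here the $F_j$ are entire and $F_2=0$ for odd $n$. Stronger singularities cancel because $\sum_k\lambda_k^{2j}=0$ unless $m$ divides $j$. Consequently, for $|\lambda x|\lesssim1$,
\begin{equation}\label{Gder}
\partial^\gamma G_\lambda(x)=\begin{cases}O(|\lambda|^{n-N+|\gamma|}),&|\gamma|<N-n,\\ \kappa_\gamma\log|\lambda x|+O(1),&|\gamma|=N-n,\\ O(|x|^{N-n-|\gamma|}),&|\gamma|>N-n,\end{cases}
\end{equation}
with constants $\kappa_\gamma$.

\subsection{Distorted plane waves}\label{dpw}
Let $\mathcal H=L^2(B_1)$, with functions extended by zero, and let $M(\lambda)=I+WR_0(\lambda)$ on $\mathcal H$. For $\im\lambda>0$ we have
\[
M^{-1}=I-WR,\qquad R=R_0-R_0M^{-1}WR_0.
\]
The differences $M(\lambda)-M(\lambda')$ are compact, by the resolvent identity and analytic continuation. Hence $M^{-1}$ is meromorphic in $\Sigma$.

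By \eqref{Fsmall} and \eqref{Flarge}, $|G_\lambda(x)|\lesssim|\lambda|^n|x|^{1-n}$ for $|x|\le4$, $|\im\lambda|\le2$ and large $\operatorname{Re}\lambda$. Elliptic estimates and Cauchy's formula therefore give
\begin{equation}\label{Mder}
\|\partial_\lambda^jM(\lambda)\|\lesssim|\lambda|^{n+N}\qquad(|\im\lambda|\le1,\ \operatorname{Re}\lambda\gg1).
\end{equation}

Define
\[
f=-M(\lambda)^{-1}We^{i\lambda\omega\cdot x},\qquad u=R_0(\lambda)f,\qquad\phi=e^{i\lambda\omega\cdot x}+u.
\]
Then $(H-\lambda^N)\phi=0$ and $f=-W\phi$. In the identity
\[
R-R^*=(I-RW)(R_0-R_0^*)(I-RW)^*,
\]
let $\lambda$ tend to a positive number that is not a pole of $M^{-1}$. Stone's formula shows that, away from these poles, the positive spectrum is absolutely continuous. The remaining spectrum is countable. Hence $\psi(H)\Pac$ has the kernel $\int_0^\infty\psi(\lambda^N)E(\lambda;x,y)\,d\lambda$, where
\begin{equation}\label{E}
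E(\lambda;x,y)=(2\pi)^{-n}\lambda^{n-1}\int_{\Sp}\phi(x,\lambda,\omega)\overline{\phi(y,\lambda,\omega)}\,d\omega.
\end{equation}
Taking Hilbert--Schmidt norms, we obtain for bounded open sets $\Omega$
\begin{equation}\label{HS}
\int_0^\mu\lambda^{n-1}\|\phi(\lambda)\|_{L^2(\Omega\times\Sp)}^2\,d\lambda\lesssim|\Omega|\,\|1_\Omega1_{[0,\mu^N]}(H)\|_{2\to\infty}^2.
\end{equation}
The right side is finite by elliptic regularity. A meromorphic function that is locally square integrable on the real axis has no real poles. Thus $\phi$, and with it $f$ and $u$, is holomorphic near $(0,\infty)$, even at embedded eigenvalues.

\subsection{Asymptotic expansion near zero}
For a Banach space $X$, let $\mathfrak M(X)$ consist of the functions
\[
g(\lambda)=\frac{A(\lambda,\lambda\log\lambda)}{A_0(\lambda,\lambda\log\lambda)},\qquad\lambda\in\Sigma,\ |\lambda|\ll1,
\]
where $A$ is $X$-valued, $A_0\not\equiv0$ is scalar, and both are holomorphic near $0\in\mathbb C^2$. The lowest homogeneous term of either Taylor series becomes a power of $\lambda$ times a nonzero polynomial in $\log\lambda$. So if $g\neq0$, there are $j,k\in\mathbb Z$ and $g_0\neq0$ with
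\begin{equation}\label{lead}
g(\lambda)=\lambda^j(\log\lambda)^k(g_0+o(1)),\qquad\lambda\to0\text{ in }\Sigma.
\end{equation}
In particular, if $X$ is continuously embedded in $Y$, then
\begin{equation}\label{comp}
\|g(\lambda)\|_X\sim\|g(\lambda')\|_Y\qquad\text{whenever }|\lambda|\sim|\lambda'|\ll1.
\end{equation}

\begin{proposition}\label{type}
For every $k$ we have $\phi\in\mathfrak M(C^k(\Sp;L^2(B_3)))$ and $f\in\mathfrak M(C^k(\Sp;\mathcal H))$. The threshold type exists and satisfies \eqref{ab}.
\end{proposition}

\begin{proof}
Expand $G_\lambda$ by \eqref{Fsmall}. Apart from finitely many terms, $R_0(\lambda):\mathcal H\to H^N(B_3)$ is holomorphic in $(\lambda,\lambda\log\lambda)$. The exceptional terms have polynomial kernels, and their coefficients are $\log\lambda$ or powers $\lambda^{-j}$ with $j<N$. Therefore
\[
M(\lambda)=M_0+\lambda^{-N}\iota Y,
\]
where $\iota:\mathbb C^l\to\mathcal H$ is constant, while $M_0$ and $Y:\mathcal H\to\mathbb C^l$ are holomorphic in $(\lambda,\lambda\log\lambda)$.

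The operator $M_0(0,0)$ is a norm limit of compact perturbations of one invertible operator $M(\lambda')$, so it is Fredholm of index zero. After moving a constant finite-rank operator from one summand to the other, we may assume that it is invertible. Then
\[
M^{-1}=M_0^{-1}-M_0^{-1}\iota\,(\lambda^N+YM_0^{-1}\iota)^{-1}YM_0^{-1}.
\]
The matrix here is invertible for $\im\lambda>0$, because $M$ is. By Cramer's rule $M^{-1}$ is of class $\mathfrak M$, and hence so are $f$ and $\phi$. Now \eqref{lead} gives $(a,b)$, and \eqref{ab} follows from $\Theta\ge1$ and \eqref{HS}.
\end{proof}

\begin{lemma}\label{ubound}
Fix $j,k\ge0$ and $\lambda_1>0$. For $0<\lambda\le\lambda_1$ and $x\in\R^n$,
\begin{equation}\label{usym}
\big\|\partial_\lambda^j\big(e^{-i\lambda|x|}u(x,\lambda)\big)\big\|_{C^k(\Sp)}\lesssim\lambda^{-j}\Theta(\lambda)\la\lambda x\ra^{-\frac{n-1}2}.
\end{equation}
Suppose also that, for some $K$,
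\begin{equation}\label{poly}
M(\lambda)\text{ is invertible and }\|M(\lambda)^{-1}\|\lesssim\lambda^K\text{ for all large real }\lambda.
\end{equation}
Then \eqref{usym} holds for $\lambda\ge1$ with $\Theta(\lambda)$ replaced by a power of $\lambda$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $C^k(\Sp)$. For small $\lambda$ it suffices, by Cauchy's estimates, to prove
\begin{equation}\label{sector}
\|u(x,\lambda)\|\lesssim\Theta(|\lambda|)\,|e^{i\lambda|x|}|\,\la|\lambda|x\ra^{-\frac{n-1}2},\qquad\lambda\in\Sigma,\ |\lambda|\ll1.
\end{equation}

\emph{Step 1. Reduction to finitely many moments.} By \eqref{comp} and interior elliptic estimates, $\phi$ and its $x$-derivatives are $O(\Theta)$ in $C^k(\Sp)$ for $|x|\le2$. This proves \eqref{sector} there, and shows that $f=-W\phi=O(\Theta)$. For $|x|\ge2$, Taylor's formula in $u(x)=\int G_\lambda(x-z)f(z)\,dz$ gives
\begin{equation}\label{taylor}
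u(x,\lambda)=\sum_{|\gamma|\le N-n}c_\gamma(\lambda)(\partial^\gamma G_1)(\lambda x)+u_1(x,\lambda),
\end{equation}
where
\[
c_\gamma=\frac{\lambda^{n-N+|\gamma|}}{\gamma!}\int(-z)^\gamma f\,dz\in\mathfrak M(C^k(\Sp)).
\]
For complex $\lambda$, $(\partial^\gamma G_1)(\lambda x)$ stands for $\lambda^{N-n-|\gamma|}\partial^\gamma G_\lambda(x)$. The sum is empty if $n>N$. The remainder $u_1$ involves only derivatives of $G_\lambda$ of order greater than $N-n$. By \eqref{Flarge} and the last line of \eqref{Gder}, it satisfies \eqref{sector}.

\emph{Step 2. The bound $\|c_\gamma\|\lesssim\Theta$.} The functions $\partial^\gamma G_1$ with $|\gamma|<N$ are linearly independent on $\{1<|z|<2\}$. Indeed, if $q(D)G_1$ vanishes there, then by analyticity $q(D)G_1=q_1(D)\delta$ for a polynomial $q_1$. Hence $q=(|\xi|^N-1)q_1$, which forces $q=0$ when $\deg q<N$.

Let $\mu\ll1$ and $\Omega=\{\frac1{2\mu}<|x|<\frac2\mu\}$. For $\lambda\in[\mu,2\mu]$, this independence and \eqref{taylor} yield
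\[
\|c_\gamma(\lambda)\|_{L^2(\Sp)}^2\lesssim\mu^n\|\phi(\lambda)\|_{L^2(\Omega\times\Sp)}^2+\Theta(\mu)^2.
\]
If $w$ is in the range of $1_{[0,(2\mu)^N]}(H)$, then $\|H_0^lw\|_{L^2(|x|>1)}\le(2\mu)^{Nl}\|w\|_2$ for all $l$. Interior estimates on balls of radius $1/(4\mu)$ give $\|w\|_{L^\infty(\Omega)}\lesssim\mu^{n/2}\|w\|_2$. By \eqref{HS}, there is therefore some $\lambda\in[\mu,2\mu]$ with $\mu^n\|\phi(\lambda)\|^2_{L^2(\Omega\times\Sp)}\lesssim1$. By \eqref{comp}, $\|c_\gamma(\lambda)\|\lesssim\Theta(|\lambda|)$ for all small $\lambda\in\Sigma$. In view of \eqref{Flarge}, this proves \eqref{sector} for $|\lambda x|\ge1$.

\emph{Step 3. The region $2\le|x|\le1/|\lambda|$.} By \eqref{Gder} and Step 2,
\[
u(x,\lambda)=\kappa(\lambda)\log|\lambda x|+O(\Theta),\qquad\kappa=\sum_{|\gamma|=N-n}\kappa_\gamma c_\gamma.
\]
Evaluation at $|x|=2$ gives $\|\kappa\|\,|\log|2\lambda||\lesssim\Theta$. Since $|\log|\lambda x||\le|\log|2\lambda||$ in this region, \eqref{sector} follows.

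\emph{Step 4. Energies away from zero.} On compact subsets of $(0,\infty)$ all derivatives $\partial_\lambda^jf$ are bounded in $C^k(\Sp;\mathcal H)$. Under \eqref{poly} they grow at most polynomially, by \eqref{Mder} and $\partial_\lambda M^{-1}=-M^{-1}(\partial_\lambda M)M^{-1}$. For $|x|\ge2$, differentiate $\int e^{-i\lambda|x|}G_\lambda(x-z)f(z)\,dz$ and use \eqref{Flarge} with $\big||x-z|-|x|\big|\le1$. For $|x|\le2$, apply interior elliptic estimates to the $\lambda$-derivatives of the equation $(H-\lambda^N)\phi=0$.
\end{proof}

\subsection{Two fundamental lemmas}
The first lemma is a dyadic form of the oscillatory integral estimate used in \cite{WY}. It is proved in Section~\ref{osc}.

\begin{lemma}\label{vdc}
Let $r\in\R$ and $\mu>0$. Suppose that $e$ is supported in $\lambda\sim\mu$ and that $|\partial_\lambda^je|\le\mu^{-j}\la\mu r\ra^{-(n-1)/2}$ for $j\le n$. Then
\[
\Big|\int e^{-it\lambda^N+ir\lambda}e(\lambda)\,d\lambda\Big|\lesssim\mu\la t\mu^N\ra^{-n/2}.
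\]
\end{lemma}

\begin{lemma}\label{dyadic}
Let $\psi\in C_c^\infty((0,\infty))$ and fix $\mu_1>0$. For $0<\mu\le\mu_1$,
\begin{equation}\label{low}
\|e^{-itH}\psi(\mu^{-N}H)\Pac\|_{1\to\infty}\lesssim\mu^n\Theta(\mu)^2\la t\mu^N\ra^{-n/2}.
\end{equation}
Under \eqref{poly} there is $K_0$ such that, for $\mu\ge1$,
\begin{equation}\label{crude}
\|e^{-itH}\psi(\mu^{-N}H)\Pac\|_{1\to\infty}\lesssim\mu^{K_0}\la t\mu^N\ra^{-n/2}.
\end{equation}
\end{lemma}

\begin{proof}
Stationary phase on the sphere gives
\[
\int_{\Sp}e^{i\lambda\omega\cdot x}g(\omega)\,d\omega=\sum_\pm e^{\pm i\lambda|x|}L_\pm(\lambda,x)g,
\]
with linear functionals satisfying $|\partial_\lambda^jL_\pm g|\lesssim\lambda^{-j}\la\lambda x\ra^{-(n-1)/2}\|g\|_{C^k}$ for $j\le n$ and a fixed large $k$. Insert $\phi=e^{i\lambda\omega\cdot x}+u$ in \eqref{E}. Apply this formula to the three terms that contain a plane wave, and apply Lemma~\ref{ubound} to each factor $u$. We obtain
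\[
E(\lambda;x,y)=\sum_re^{ir\lambda}e_r(\lambda),\qquad|\partial_\lambda^je_r|\lesssim\lambda^{n-1-j}\Theta(\lambda)^2\la\lambda r\ra^{-\frac{n-1}2},
\]
where $r$ runs over $\pm|x-y|$ and $\pm|x|\pm|y|$. Here we used $\la\lambda x\ra\la\lambda y\ra\gtrsim\la\lambda r\ra$. For $\lambda\ge1$, a power of $\lambda$ replaces $\Theta$. Both bounds now follow from Lemma~\ref{vdc}.
\end{proof}

\section{Free dispersive estimates}

For $0<h\le1$ put $P_0=h^NH_0$ and $U_0(s)=e^{-isP_0/h}$. The free flow is $\Phi_s^0(w,\xi)=(w+s\vel(\xi),\xi)$, where $\vel(\xi)=N|\xi|^{N-2}\xi$. Let $\beta\in C_c^\infty(\R^n\setminus0)$ be real. The Hessian of $|\xi|^N$ is positive definite on $\supp\beta$, so stationary phase gives
\begin{equation}\label{freedisp}
\|U_0(s)\beta(hD)\|_{1\to\infty}\lesssim h^{-n}\la s/h\ra^{-n/2}.
\end{equation}

A \emph{packet at $z=(w,\xi)$} is a function
\[
v(x)=h^{-n/4}e^{i\xi\cdot(x-w)/h}V\big(h^{-1/2}(x-w)\big),
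\]
where $V$ stays in a bounded subset of the Schwartz class as $h$ and all other parameters vary. The packets $g_z$ with $V=\pi^{-n/4}e^{-|x|^2/2}$ satisfy
\begin{equation}\label{resid}
I=(2\pi h)^{-n}\int_{\R^{2n}}\la\cdot,g_z\ra g_z\,dz.
\end{equation}
We write $\varpi(x)=\la h^{-1/2}x\ra^{-K}$, where $K>2n$ may be taken as large as we like.

\begin{lemma}\label{packet}
If $v$ is a packet at $(w,\xi)$ with $|\xi|\sim1$, then for all $s\in\R$
\[
|U_0(s)\beta(hD)v(x)|\lesssim h^{-n/4}\la s\ra^{-n/2}\,\varpi\Big(\frac{x-w-s\vel(\xi)}{\la s\ra}\Big).
\]
\end{lemma}

\begin{proof}
Up to a constant, the left side equals
\[
h^{-n/4}\Big|\int e^{i(Y\cdot\zeta-sq(\zeta))}\beta(\xi+\sqrt h\zeta)\widehat V(\zeta)\,d\zeta\Big|,
\]
where $Y=h^{-1/2}(x-w-s\vel(\xi))$ and
\[
q(\zeta)=h^{-1}\big(|\xi+\sqrt h\zeta|^N-|\xi|^N-\sqrt h\,\vel(\xi)\cdot\zeta\big).
\]
On the support of the amplitude, $|\nabla q|\lesssim|\zeta|$, the higher derivatives of $q$ are bounded, and its Hessian is uniformly positive definite.

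Use a smooth partition of unity into unit cubes centered at $k\in\mathbb Z^n$. By stationary phase, the $k$-th piece is $O(\la k\ra^{-K'}\la s\ra^{-n/2})$ for every $K'$. If $|Y|\ge C\la s\ra\la k\ra$, integration by parts bounds it by $O(\la k\ra^{-K'}|Y|^{-K'})$. Summing over $k$ gives $O(\la s\ra^{-n/2}\la Y/\la s\ra\ra^{-K})$.
\end{proof}

\section{High-energy decay estimates}

Put $P=h^NH$ and $U(T)=e^{-iTP/h}$, so that $e^{-itH}=U(th^{1-N})$. Fix $\psi\in C_c^\infty((0,\infty))$, and let $K_h(T;x,y)$ be the kernel of $U(T)\psi(P)$. By taking adjoints we may assume $T>0$.

\begin{theorem}\label{high}
Assume {\rm(H1)} and let $0<\epsilon<1/2$. There are $c,C>0$ such that the following hold for small $h$.
\begin{itemize}
\item[(i)] For $T\le c$ we have $|K_h|\lesssim h^{-n}\la T/h\ra^{-1/2}$. Moreover $|K_h|\lesssim h^{-n}\la T/h\ra^{-n}$ unless $T/C\le|x-y|\le CT$.
\item[(ii)] Under {\rm(H2)}, $|K_h|\lesssim h^{-n+1/2}T^{-n/2+\epsilon}$ for $T\ge c$.
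\item[(iii)] Under {\rm(H3)}, $|K_h|\lesssim h^{-n-\epsilon}T^{-n/2+\epsilon}$ for $T\ge1/h$.
\end{itemize}
In cases {\rm(ii)} and {\rm(iii)}, $\psi(P)=\psi(P)\Pac$.
\end{theorem}

Fix a compact interval $\mathcal I\subset(0,\infty)$ whose interior contains $\supp\psi$. Choose $\beta$ equal to $1$ near all momenta that occur in $p^{-1}(\mathcal I)$. We use two standard facts. Their constants depend on $H$ only through its ellipticity constant and bounds for the derivatives of its coefficients.

\smallskip
\noindent\textbf{(P1)} \cite[Chapter 8]{DS}. The operator $\psi(P)$ is $h$-pseudodifferential. Its symbol and all derivatives of the symbol decay rapidly in $\xi$, and they are $O(h^\infty)$ away from $p^{-1}(\supp\psi)$.

\smallskip
\noindent\textbf{(P2)} \cite{CR}, \cite[Section 4]{KT}. For $z\in p^{-1}(\mathcal I)$ and bounded $T$, the operator $U(T)\psi(P)$ maps packets at $z$ to packets at $\Phi_Tz$.

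\smallskip
To put (P2) in the setting of these references, replace $P$ by $P\widetilde\psi(P)$, with $\widetilde\psi\in C_c^\infty$ equal to $1$ near $\mathcal I$, and rescale phase space by $\sqrt h$.

By (P1), $\psi(P)$ is uniformly bounded on $L^1$ and $L^\infty$, and $\|\psi(P)\|_{1\to2}\lesssim h^{-n/2}$. Hence $|K_h|\lesssim h^{-n}$, and
\begin{equation}\label{sandwich}
\|U(T)\psi(P)-\beta(hD)U(T)\psi(P)\beta(hD)\|_{1\to\infty}=O(h^\infty).
\end{equation}

Let $Q=\sum q_\gamma(x,h)(hD)^\gamma$ be a differential operator with coefficients bounded in $C^\infty$. It maps packets at $z$ to packets at $z$. If its coefficients are supported in a fixed compact subset of $B_\rho$, then (P1) and \eqref{resid} give
\begin{equation}\label{decomp}
\psi(P)Q=(2\pi h)^{-n}\int_{\mathcal K_\rho}\la\cdot,g_z\ra\,\psi(P)Qg_z\,dz+O_{L^2\to L^2}(h^\infty),
\end{equation}
where $\mathcal K_\rho=\{(w,\xi):|w|\le\rho,\ p(w,\xi)\in\mathcal I\}$.

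Finally, homogeneity of $p$ implies
\begin{equation}\label{hom}
\Phi_T(w,\xi)=(X,\Xi)\ \Longrightarrow\ \Phi_{r^{1-N}T}(w,r\xi)=(X,r\Xi)\qquad(r>0).
\end{equation}
We write $\pi$ for the projection $(w,\xi)\mapsto w$.

\subsection{Bounded times}
\begin{lemma}\label{bounded}
Theorem~\ref{high}{\rm(i)} holds, and its first bound holds on every bounded interval of times $T$.
\end{lemma}

\begin{proof}
For $T\lesssim h$ use $|K_h|\lesssim h^{-n}$. Otherwise rescale $x=Tx'$ and $h'=h/T$. This replaces $T$ by $1$ and $H$ by $\sum T^{N-|\gamma|}A_\gamma(Tx')D_{x'}^\gamma$, and it multiplies the kernel by $T^n$. The new operators have uniformly bounded coefficients and are uniformly elliptic. So it suffices to estimate the kernel at time $1$, and we drop the primes.

By \eqref{resid}, (P1) and (P2),
\[
|K_h(1;x,y)|\lesssim h^{-3n/2}\int_{|\xi|\sim1}\varpi\big(x-\pi\Phi_1(w,\xi)\big)\varpi(y-w)\,dw\,d\xi+O(h^\infty).
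\]
Write $\xi=r\theta$ with $\theta\in\Sp$. By \eqref{hom}, $\pi\Phi_1(w,r\theta)=\pi\Phi_{r^{N-1}}(w,\theta)$. As a function of $r$, this curve has bounded acceleration. Its speed is bounded below, because $\xi\cdot\partial_\xi p=Np$. Thus the $r$-interval splits into a bounded number of pieces, on each of which one coordinate of the curve has derivative bounded away from zero. The $r$-integral is therefore $O(h^{1/2})$. The $w$-integral is $O(h^{n/2})$, so $|K_h(1)|\lesssim h^{-n+1/2}$.

If the original $T$ is small, the rescaled coefficients have derivatives $O(T)$, and $2/C\le|\pi\Phi_1(w,\xi)-w|\le C/2$. Unless $1/C\le|x-y|\le C$, one of the two arguments of $\varpi$ then has length at least $1/(2C)$, and the integral is $O(h^\infty)$. Undoing the scaling completes the proof.
\end{proof}

\subsection{Local decay and very long times}
\begin{lemma}\label{noreturn}
Assume {\rm(H2)} and let $\chi\in C_c^\infty(\R^n)$. There is $T_0\ge1$ such that, for every $L$,
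\[
\|\chi U(T)\psi(P)\chi\|_{2\to2}=O(h^\infty),\qquad T_0\le T\le h^{-L}.
\]
Moreover \eqref{poly} holds.
\end{lemma}

\begin{proof}
Let $\supp\chi\subset B_\rho$ with $\rho\ge1$. The set $\mathcal O=\{|w|>\rho+1,\ w\cdot\xi>0\}$ is open and forward invariant. By (H2) and compactness, $\Phi_{T_0}\mathcal K_\rho\subset\mathcal O$ for some $T_0\geq1$. For $z\in\mathcal K_\rho$, the function $v=U(T_0)\psi(P)\chi g_z$ is thus a packet at a point $(w,\xi)\in\mathcal O$, and $v=\beta(hD)v+O_{L^2}(h^\infty)$.

For $x\in B_\rho$ and $s\ge0$ we have $|x-w-s\vel(\xi)|\gtrsim\la s\ra$. By Lemma~\ref{packet}, $U_0(s)\beta(hD)v$ and its derivatives are $O(h^\infty)$ on $B_\rho$. Since $P-P_0$ is supported in $B_1$, Duhamel's formula gives
\begin{equation}\label{outgoing}
U(s)v=U_0(s)\beta(hD)v+O_{L^2}(h^\infty),\qquad0\le s\le h^{-L}.
\end{equation}
So $\chi U(s)v=O_{L^2}(h^\infty)$, and \eqref{decomp} proves the first claim.

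For the second, take $\chi=1$ on $B_2$ and $\psi=1$ near $1$. Put $\lambda=1/h$, $L=n+N+3$ and $\zeta=1+ih^L$. In the formula
\[
\chi(P-\zeta)^{-1}\psi(P)\chi=\frac ih\int_0^\infty e^{iT\zeta/h}\chi U(T)\psi(P)\chi\,dT,
\]
the range $T_0\le T\le h^{-L}$ is negligible by the first claim. The range $T\geq h^{-L}$ is negligible because of the exponential factor. Hence $\|\chi(P-\zeta)^{-1}\chi\|\lesssim1/h$.

With $\lambda'=\lambda\zeta^{1/N}$, elliptic estimates now give $\|M(\lambda')^{-1}\|=\|I-WR(\lambda')\|\lesssim\lambda$. By \eqref{Mder}, $\|M(\lambda')-M(\lambda)\|\lesssim\lambda^{n+N+1-L}=\lambda^{-2}$. A Neumann series yields \eqref{poly}.
\end{proof}

Under (H3), condition \eqref{poly} follows from $M^{-1}=I-WR$ and elliptic estimates. Furthermore, in Stone's formula for $\chi U(T)\psi(P)\chi$ the phase $Th^{N-1}\lambda^N$ has derivative of size $T$. Integrating by parts $j$ times gives the bound $h^{-K'}T^{-j}$, with $K'$ independent of $j$. So under (H3)
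\begin{equation}\label{noreturn2}
\|\chi U(T)\psi(P)\chi\|_{2\to2}=O(h^\infty),\qquad T\ge h^{-\epsilon}.
\end{equation}

In both cases \eqref{poly} shows that $\psi(P)=\psi(P)\Pac$ for small $h$. Then \eqref{crude} gives $|K_h|\lesssim h^{-K_0}T^{-n/2}$. This implies Theorem~\ref{high}(ii) and (iii) for $T\ge h^{-L}$, where $L=K_0/\epsilon$.

From now on $T\le h^{-L}$. Errors that are $O(h^\infty)$ on $L^2$ then remain negligible after integration in time. They are also negligible from $L^1$ to $L^\infty$ when placed between the cutoffs of \eqref{sandwich}.

\subsection{Intermediate times}
Let $\chi\in C_c^\infty(\R^n)$ equal $1$ on $B_1$, and put $J=1-\chi$ and $Q=h^{-1}[P_0,J]$. The coefficients of $Q$, as a polynomial in $hD$, are bounded and compactly supported. Differentiating $U(T-s)JU_0(s)$ and $U_0(s)JU(T-s)$ in $s$ gives
\begin{align*}
U(T)&=JU_0(T)+U(T)\chi-i\int_0^TU(T-s)QU_0(s)\,ds,\\
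U(T)&=U_0(T)J+\chi U(T)+i\int_0^TU_0(s)QU(T-s)\,ds.
\end{align*}
Multiply the first identity on the left by $\psi(P)$ and commute $\psi(P)$ with $U$. Then substitute the second identity for $U$ in the last two terms. This writes $U(T)\psi(P)$ as the sum of
\begin{equation}\label{vertices}
\psi(P)JU_0(T),\qquad U_0(T)J\psi(P)\chi,\qquad\chi U(T)\psi(P)\chi,
\end{equation}
and of four integrals
\begin{equation}\label{faces}
\int U_0(s_2)Q_2U(\sigma)\psi(P)Q_1U_0(s_1)\,d\nu.
\end{equation}
Here $\nu$ is Lebesgue measure on the triangle $\{s_1,\sigma,s_2\ge0,\ s_1+\sigma+s_2=T\}$ or on one of its edges:
\[
\begin{array}{c|cccc}
\supp\nu&\text{triangle}&s_1=0&s_2=0&\sigma=0\\\hline
Q_1&-iQ&\chi&-iQ&-iQ\\
Q_2&iQ&iQ&\chi&J
\end{array}
\]
All terms are understood to stand between the cutoffs $\beta(hD)$.

By \eqref{freedisp}, the first two terms of \eqref{vertices} have kernels $O(h^{-n/2}T^{-n/2})$. Choose $\widetilde\chi\in C_c^\infty$ equal to $1$ near $\supp\chi$, and $\widetilde\psi\in C_c^\infty((0,\infty))$ with $\widetilde\psi\psi=\psi$. If $Q_2\neq J$, pseudolocality gives
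\begin{equation}\label{pseudoloc}
Q_2U(\sigma)\psi(P)Q_1=Q_2\widetilde\psi(P)\,\widetilde\chi U(\sigma)\psi(P)\widetilde\chi\,\widetilde\psi(P)Q_1+O(h^\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{high}{\rm(ii)}]
Let $T_0$ be given by Lemma~\ref{noreturn} for $\widetilde\chi$. By Lemma~\ref{bounded} we may assume $T\ge2T_0$. The third term of \eqref{vertices} is negligible, and by \eqref{pseudoloc} so is the part $\sigma\ge T_0$ of \eqref{faces}.

In what remains, apply \eqref{decomp} to $\psi(P)Q_1$. By (P2), $Q_2U(\sigma)\psi(P)Q_1g_z$ is a packet at $z'=\Phi_\sigma z$. Both $z$ and $z'$ lie in a fixed set $\mathcal K_\rho$. Applying Lemma~\ref{packet} on each side, we bound the kernel of \eqref{faces}, up to $O(h^\infty)$, by a constant times
\begin{equation}\label{count}
h^{-\frac{3n}2}\int_{\sigma\le T_0}\int_{z,z'\in\mathcal K_\rho}\frac{1}{\la s_1\ra^{\frac n2}\la s_2\ra^{\frac n2}}\,\varpi\Big(\frac{x-\pi\Phi^0_{s_2}z'}{\la s_2\ra}\Big)\varpi\Big(\frac{y-\pi\Phi^0_{-s_1}z}{\la s_1\ra}\Big)dz\,d\nu.
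\end{equation}
Since $dz=dz'$, this expression is symmetric under time reversal and the exchange of $(x,s_2,z')$ with $(y,s_1,z)$. It is therefore enough to treat the part $s_1\ge s_2$.

There $T/4\le s_1\le T$, so the edge $s_1=0$ does not contribute. In the coordinates $(\sigma,s_2)$, the measure $\nu$ is the restriction of a product $\nu_1\otimes\nu_2$, where each factor is Lebesgue measure or the Dirac mass at $0$.

Write $z'=(w,r\theta)$ with $\theta\in\Sp$ and $r\sim1$. For fixed $z'$, change variables by
\[
\sigma=r^{1-N}\ell,\qquad s_2=r^{1-N}\ell'.
\]
This changes $\nu_1\otimes\nu_2$ by a bounded factor, and $\ell\lesssim1$, $\ell'\lesssim T$. Put $(w_1,\zeta)=\Phi_{-\ell}(w,\theta)$, so that $|\zeta|\sim1$. By \eqref{hom}, $z=(w_1,r\zeta)$. Hence
\[
\pi\Phi^0_{s_2}z'=w+N\ell'\theta,\qquad
\pi\Phi^0_{-s_1}z=w_1-(r^{N-1}T-\ell-\ell')\vel(\zeta).
\]
The first point does not depend on $r$. The second moves along a straight line, with speed comparable to $T$, as $r$ varies.

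Replace $\la s_1\ra$ by $T$ and $\la s_2\ra$ by $\la\ell'\ra$, and integrate first in $r$. The second factor $\varpi$ contributes $O(h^{1/2})$. After the bounded integration in $\ell$, this part of \eqref{count} is at most a constant times
\[
h^{-\frac{3n}2+\frac12}T^{-\frac n2}\int_{\ell'\lesssim T}\int_{\Sp}\int_{|w|\le\rho}\la\ell'\ra^{-\frac n2}\varpi\Big(\frac{x-w-N\ell'\theta}{\la\ell'\ra}\Big)dw\,d\theta\,d\nu_2(\ell').
\]
For $\ell'\le1$, the integration in $w$ gives $O(h^{n/2})$. For $\ell'\sim2^j$ with $j\geq0$, use the variable $q=\ell'\theta\in\R^n$, for which $d\ell'd\theta=|q|^{1-n}dq$. This shell contributes
\[
O\big(2^{-jn/2}\,2^{j(1-n)}\,(2^jh^{1/2})^n\big)=O\big(2^{j(1-n/2)}h^{n/2}\big)=O(h^{n/2}),
\]
since $n\ge2$. There are $O(\log T)$ shells. Thus $|K_h|\lesssim h^{-n+1/2}T^{-n/2}\log T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}{\rm(iii)}]
By \eqref{noreturn2} and \eqref{pseudoloc}, we may discard the third term of \eqref{vertices} and the part $\sigma\ge h^{-\epsilon}$ of \eqref{faces}. By pseudolocality, each $Q_2U(\sigma)\psi(P)Q_1$ equals $\widetilde\chi A\widetilde\chi+O(h^\infty)$ with $\|A\|_{2\to2}\lesssim1$. This includes the case $Q_2=J$, $\sigma=0$.

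Unitarity for $|s|\le1$ and \eqref{freedisp} for $|s|\ge1$ give
\[
\|\widetilde\chi U_0(s)\beta(hD)\|_{1\to2}\lesssim h^{-n/2}\la s\ra^{-n/2}.
\]
Since $T\ge2h^{-\epsilon}$, the kernel of \eqref{faces} is therefore bounded by
\[
Ch^{-n}\int_{\sigma\le h^{-\epsilon}}\la s_1\ra^{-n/2}\la s_2\ra^{-n/2}\,d\nu\lesssim h^{-n-\epsilon}T^{-n/2}\log T.\qedhere
\]
\end{proof}

\section{Low-energy estimates and proofs of the main theorems}

Put $d=n+\alpha>0$. The condition $\alpha<\alpha_*$ reads
\begin{equation}\label{dcond}
d-\tfrac12<\tfrac n2(N-1),
\end{equation}
and it implies $d<nN/2$.

Choose a smooth nonincreasing function $\psi_0$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Set $\psi(s)=s^{\alpha/N}(\psi_0(s)-\psi_0(2^Ns))$. Then
\[
H^{\alpha/N}e^{-itH}\Pac=\sum_{\mu\in2^{\mathbb Z}}\mu^\alpha e^{-itH}\psi(\mu^{-N}H)\Pac=\mathcal L(t)+\mathcal U(t),
\]
where $\mathcal L$ contains the terms with $\mu\le\mu_1$. The dyadic number $\mu_1$ is so large that Theorem~\ref{high} applies to the terms of $\mathcal U$, with $h=1/\mu$ and $T=t\mu^{N-1}$. We take $t>0$.

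\begin{proposition}\label{lowprop}
Assume {\rm(H1)}, and let $\alpha$ be admissible with $d<nN/2$. Then $\|\mathcal L(t)\|_{1\to\infty}$ is bounded in $t$, and it is comparable to $\mathcal D_\alpha(t)$ for large $t$. The same large-time conclusion holds with $e^{-tH}$ in place of $e^{-itH}$.
\end{proposition}

\begin{proof}
By \eqref{low},
\[
\|\mathcal L(t)\|_{1\to\infty}\lesssim\sum_{\mu\le\mu_1}\mu^{d-2a}\la\log\mu\ra^{2b}\la t\mu^N\ra^{-n/2}.
\]
This sum is bounded, by admissibility and \eqref{ab}. Splitting it at $\mu=t^{-1/N}$ bounds it by $C\mathcal D_\alpha(t)$ for $t\ge2$.

For the lower bound, note that the kernel of $\mathcal L(t)$ is continuous, and consider its diagonal. If $(a,b)\ne(0,0)$, average the diagonal over $B_3$. If $(a,b)=(0,0)$, let $|x|\to\infty$; then $u(x,\lambda)\to0$ boundedly, by Lemma~\ref{ubound}. In both cases \eqref{E} gives
\begin{equation}\label{diag}
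\|\mathcal L(t)\|_{1\to\infty}\gtrsim\Big|\int_0^\infty e^{-it\lambda^N}\lambda^{d-1}\tau(\lambda)\,d\lambda\Big|.
\end{equation}
Here $\tau(\lambda)=\psi_0(\mu_1^{-N}\lambda^N)\|\phi(\lambda)\|_{L^2(B_3\times\Sp)}^2$ in the first case, and $\tau(\lambda)=\psi_0(\mu_1^{-N}\lambda^N)$ in the second. By \eqref{lead} and Lemma~\ref{ubound}, for some $c>0$,
\begin{equation}\label{tau}
\tau(\lambda)=\lambda^{-2a}|\log\lambda|^{2b}(c+o(1))\quad(\lambda\to0),\qquad|\partial_\lambda^j\tau|\lesssim\lambda^{-j}\Theta(\lambda)^2.
\end{equation}
Lemma~\ref{scalar} below shows that the right side of \eqref{diag} is comparable to $\mathcal D_\alpha(t)$.

For the heat semigroup, the upper bound follows from $|E(\lambda;x,y)|\lesssim\lambda^{n-1}\Theta(\lambda)^2$. The lower bound follows from \eqref{diag} with $e^{-t\lambda^N}$, where the integrand is now nonnegative.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{trap}]
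Let $t\ge1$ and let $\epsilon$ be small. Under (H2), Theorem~\ref{high}(ii) and \eqref{dcond} give
\[
\|\mathcal U(t)\|_{1\to\infty}\lesssim\sum_{\mu>\mu_1}\mu^{d-\frac12}(t\mu^{N-1})^{-\frac n2+\epsilon}\lesssim t^{-\frac n2+\epsilon}.
\]
Under (H3), Theorem~\ref{high}(iii) gives the same sum with $\mu^{d+\epsilon}$ in place of $\mu^{d-1/2}$. It converges when $d<\frac n2(N-1)$, that is, when $\alpha<\alpha_*-\frac12$.

Since $\mathcal D_\alpha(t)\gtrsim t^{-d/N}$ and $d/N<n/2$, in both cases $\|\mathcal U(t)\|_{1\to\infty}=o(\mathcal D_\alpha(t))$. The high-energy part of the heat semigroup decays exponentially, by (P1). Proposition~\ref{lowprop} now proves Theorem~\ref{main}(i) and Theorem~\ref{trap}.

It remains to bound the kernel of $\mathcal U(t)$ at a point $(x,y)$ for $t\le1$. By Theorem~\ref{high}(ii) and \eqref{dcond}, the terms with $t\mu^{N-1}\ge c$ are dominated by a geometric series. Its sum is $O(t^{-(d-1/2)/(N-1)})$.

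Among the other terms, only a bounded number satisfy $|x-y|\sim t\mu^{N-1}$. By Theorem~\ref{high}(i), the rest contribute at most
\[
C\sum_\mu\mu^d\la t\mu^N\ra^{-n}\lesssim t^{-d/N}.
\]
Each exceptional term is $O(\mu^d\la t\mu^N\ra^{-1/2})$. If $d\le m$, this is $O(t^{-d/N})$. If $d>m$, we use $\mu\lesssim t^{-1/(N-1)}$ to bound it by
\[
Ct^{-1/2}\mu^{d-m}\lesssim t^{-(d-1/2)/(N-1)}.
\]
This proves Theorem~\ref{main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{freerate}]
In both cases $\|1_{[0,\mu^N]}(H)\|_{2\to\infty}\lesssim\mu^{n/2}$. In case (a) this follows from Nash's bound $\|e^{s\Delta_g}\|_{2\to\infty}\lesssim s^{-n/4}$ with $s=\mu^{-2}$. In case (b) it follows from the Gagliardo--Nirenberg inequality
\[
\|w\|_\infty\lesssim\|(-\Delta)^{m/2}w\|_2^{n/N}\|w\|_2^{1-n/N}.
\]
Now \eqref{HS} gives $\int_0^\mu\lambda^{n-1}\Theta(\lambda)^2d\lambda\lesssim\mu^n$, so $(a,b)=(0,0)$.

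The operator $-\Delta_g$ has no zero eigenvalue. It has no positive eigenvalues either, by Rellich's theorem and unique continuation. Hence $\Pac=I$ in case (a). The estimates follow from Theorem~\ref{main}, since $m-n<\alpha_*$.
\end{proof}

\section{Sharpness of the estimates}

We prove Theorem~\ref{sharp} by constructing two weak lenses. The first focuses a point source onto a point, and the second turns it into a parallel beam.

\subsection{The metrics}
Write $x=(x_1,x')$, and let $y_\pm=\pm\rho e_1$ with $\rho$ large. Choose $\eta\in C^\infty(\R)$ equal to $1$ for $x_1\le-\frac12$ and to $0$ for $x_1\ge\frac12$. Choose $\eta'\in C_c^\infty(\{|x'|<\frac12\})$ equal to $1$ for $|x'|\le\frac14$. Set
\begin{align*}
\Psi_1&=\eta(x_1)|x-y_-|+(1-\eta(x_1))(2\rho-|x-y_+|),\\
\Psi_2&=\eta(x_1)|x-y_-|+(1-\eta(x_1))(\rho+x_1),
\end{align*}
and
\[
g_j=\big(1+\eta'(x')(|\nabla\Psi_j|^2-1)\big)\,dx^2.
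\]
The metric $g_j$ is Euclidean unless $|x_1|,|x'|\le\frac12$. On $B_1$ we have $\Psi_j=\rho+x_1+O(1/\rho)$ with all derivatives. So $g_j$ tends to the Euclidean metric in $C^\infty$ as $\rho\to\infty$. Fix $\rho$ so large that $|x|^2$ is uniformly convex along unit-speed geodesics. Then $g_j$ is non-trapping.

In the tube $|x'|<\frac14$ we have $|d\Psi_j|_{g_j}=1$, so the gradient lines of $\Psi_j$ are geodesics parametrized by $\Psi_j$. One of them runs along the $x_1$-axis. Hence the geodesics that leave $y_-$ in directions near $e_1$ all pass through $y_+$ at length $2\rho$ when $j=1$. When $j=2$ they leave $B_1$ parallel to $e_1$.

The trajectory of $p$ starting at $(y_-,r\theta)$ follows such a geodesic with speed $Nr^{N-1}$. Put $T_1=2\rho/N$. Near the point $(y_+,e_1)$, the Lagrangian manifold $\Phi_{T_1}(T^*_{y_-}\R^n)$ is therefore
\[
\{(y_++2\rho(r^{N-1}-1)\theta,\ r\theta)\}\quad(j=1),\qquad\{(2\rho r^{N-1}-\rho,\ x';\ re_1)\}\quad(j=2).
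\]
These manifolds are parametrized by the nondegenerate phase functions
\[
\varphi_1(x,\xi)=(x-y_+)\cdot\xi+2\rho|\xi|-T_1|\xi|^N,\qquad\varphi_2(x,r)=(x_1+\rho)r-T_1r^N.
\]

\subsection{The lower bounds}
Take $\psi\in C_c^\infty((0,\infty))$ equal to $1$ near $1$. Take $\beta_0\in C_c^\infty$, $\beta_0\ge0$, with small support near $e_1$ and $\beta_0(e_1)=1$. Put
\[
v=U(T_1)\psi(P)\beta_0(hD)\delta_{y_-}.
\]

We use the standard propagation theorem for semiclassical Lagrangian distributions \cite{MF,GS}. For fixed $T$, the operator $U(T)\psi(P)$ maps a compactly microlocalized Lagrangian distribution associated with $\Lambda$ to one of the same order associated with $\Phi_T\Lambda$. The principal symbol is transported by the flow and multiplied by $\psi(p)$ and by a nowhere vanishing factor. The result can be represented with any nondegenerate phase function for $\Phi_T\Lambda$ near its microsupport.

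Thus, up to a constant of modulus one and an error $O_{L^2}(h^\infty)$,
\[
v=h^{-n}\!\int e^{i\varphi_1/h}\mathsf a(\xi,h)\,d\xi\quad(j=1),\qquad v=h^{-\frac{n+1}2}\!\int e^{i\varphi_2/h}\mathsf a(x',r,h)\,dr\quad(j=2).
\]
Here $\mathsf a=\mathsf a_0+O(h)$ in $C_c^\infty$, and $\mathsf a_0$ is the transport of $\beta_0$ times a nowhere vanishing smooth function. So $\mathsf a_0(e_1)\neq0$ when $j=1$. When $j=2$, we have $\int\mathsf a_0(x',1)\,dx'\ne0$ if $\supp\beta_0$ is small enough.

The function $\beta_0(hD)\delta_{y_-}$ is bounded in $L^1$, and so is its image under $P^{-\alpha/N}\psi(P)$. Therefore
\begin{equation}\label{transfer}
\|H^{\alpha/N}e^{-itH}\|_{1\to\infty}\gtrsim h^{-\alpha}\|U(T-T_1)v\|_\infty,\qquad t=Th^{N-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(i)}]
Let $j=1$. The multiplier $\overline{\mathsf a_0}(hD)$ is uniformly bounded on $L^\infty$. Applying it to $v$ and evaluating at $y_+$ gives
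\[
\|v\|_\infty\gtrsim h^{-n}\Big|\int e^{i(2\rho|\xi|-T_1|\xi|^N)/h}\big(|\mathsf a_0(\xi)|^2+O(h)\big)\,d\xi\Big|-O(h^\infty).
\]
The phase depends only on $|\xi|$ and has a nondegenerate critical point at $|\xi|=1$. So $\|v\|_\infty\gtrsim h^{-n+1/2}$. Now use \eqref{transfer} with $T=T_1$, that is, with $h=(t/T_1)^{1/(N-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(ii)}]
Let $j=2$, fix $t>0$, and put $T=th^{1-N}$ and $s=T-T_1$. Modulo $O(h^\infty)$, $v$ is a superposition of packets at outgoing points near $(y_+,e_1)$. So \eqref{outgoing} applies to $v$, and we may replace $U(s)$ by $U_0(s)$ after applying $\beta(hD)$.

Let $\widehat{\mathsf a}$ be the Fourier transform of $\mathsf a$ in $x'$. At the point $x=(NT-\rho,0)$, the value of $U_0(s)\beta(hD)v$ is a nonzero constant times
\[
h^{-\frac{n+1}2}\int e^{iT(Nr-r^N)/h}\int_{\R^{n-1}}e^{-ishq(r,k)}\beta(r,hk)\widehat{\mathsf a}(k,r,h)\,dk\,dr,
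\]
where
\[
q=h^{-2}\big((r^2+h^2|k|^2)^m-r^N\big).
\]
The only critical point of $q$ in $k$ is $k=0$. It is nondegenerate, its critical value is $0$, and $|\nabla_kq|\gtrsim|k|$. Since $sh\to\infty$, the inner integral equals
\[
(sh)^{-\frac{n-1}2}\big(c(r)\widehat{\mathsf a_0}(0,r)+o(1)\big),
\]
where $c(r)\ne0$ and the error tends to zero in $C_c^\infty$. Stationary phase at $r=1$ contributes a factor comparable to $(h/T)^{1/2}$.

Hence $\|U(s)v\|_\infty\gtrsim h^{-n+1/2}T^{-n/2}$. By \eqref{transfer},
\[
\|H^{\alpha/N}e^{-itH}\|_{1\to\infty}\gtrsim t^{-n/2}h^{\alpha_*-\alpha}
\]
for all small $h$. The right side is unbounded when $\alpha>\alpha_*$.
\end{proof}

\section{Oscillatory integral estimates}\label{osc}

\begin{proof}[Proof of Lemma~\ref{vdc}]
By scaling we may take $\mu=1$, and we may assume $|t|\ge1$. If $|r|\sim|t|$, the second derivative of the phase has size $|t|$. Van der Corput's lemma then gives $|t|^{-1/2}\la r\ra^{-(n-1)/2}\sim|t|^{-n/2}$. Otherwise the first derivative of the phase has size $|t|+|r|$, and the higher derivatives are $O(|t|)$. In that case $n$ integrations by parts give $O(|t|^{-n})$.
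\end{proof}

\begin{lemma}\label{scalar}
Let $\tau$ be smooth on $(0,\infty)$, vanish for large $\lambda$, and satisfy \eqref{tau}. Let $\alpha$ be admissible with $d=n+\alpha<nN/2$. Then, for large $t$,
\[
I(t)=\int_0^\infty e^{-it\lambda^N}\lambda^{d-1}\tau(\lambda)\,d\lambda\qquad\text{satisfies}\qquad|I(t)|\sim\mathcal D_\alpha(t).
\]
\end{lemma}

\begin{proof}
Put $\delta=d-2a$, and suppose first that $\delta>0$. Substitute $\lambda=t^{-1/N}s$ and decompose smoothly into pieces $s\sim2^j$, $j\in\mathbb Z$. By Lemma~\ref{vdc} with $r=0$, the $j$-th piece of $I(t)/\mathcal D_\alpha(t)$ is
\[
O\big(2^{j\delta}\la j\ra^{2|b|}\la2^{jN}\ra^{-n/2}\big)
\]
uniformly in $t$, and this is summable in $j$. Each piece converges as $t\to\infty$, by \eqref{tau}. Dominated convergence gives
\[
\frac{I(t)}{\mathcal D_\alpha(t)}\longrightarrow cN^{-2b}\int_0^\infty e^{-is^N}s^{\delta-1}\,ds=cN^{-2b-1}\,\Gamma\Big(\frac\delta N\Big)e^{-\frac{i\pi\delta}{2N}}\ne0,
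\]
where the integral is understood as an oscillatory integral.

If $\delta=0$, then $b\le-1$. The pieces with $j\ge0$ contribute $O((\log t)^{2b})$. In the remaining part, replacing $e^{-it\lambda^N}$ by $1$ causes an error of the same size. Thus
\[
I(t)=\int_0^{t^{-1/N}}\lambda^{-1}|\log\lambda|^{2b}(c+o(1))\,d\lambda+O\big((\log t)^{2b}\big),
\]
which is comparable to $(\log t)^{2b+1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKS} M. Ben-Artzi, H. Koch and J.-C. Saut, \emph{Dispersion estimates for fourth order Schr\"odinger equations}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000).
\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).
\bibitem{CHHZ} H. Cheng, S. Huang, T. Huang and Q. Zheng, \emph{Pointwise estimates for the fundamental solutions of higher order Schr\"odinger equations in odd dimensions I, II}, arXiv:2401.04969, arXiv:2409.00117.
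\bibitem{CSWY} H. Cheng, A. Soffer, Z. Wu and X. Yao, \emph{The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low even dimensions}, arXiv:2611.35476.
\bibitem{CR} M. Combescure and D. Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. 14 (1997).
\bibitem{Cr} C. Croke, \emph{Rigidity and the distance between boundary points}, J. Differential Geom. 33 (1991).
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.
\bibitem{Di} V. D. Dinh, \emph{Global in time Strichartz estimates for the fractional Schr\"odinger equations on asymptotically Euclidean manifolds}, arXiv:1705.04403.
\bibitem{EGG} M. B. Erdo\u gan, M. Goldberg and W. R. Green, \emph{Dispersive estimates for higher order Schr\"odinger operators with scaling-critical potentials}, arXiv:2308.11745.
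\bibitem{EGT} M. B. Erdo\u gan, W. R. Green and E. Toprak, \emph{On the fourth order Schr\"odinger equation in three dimensions: dispersive estimates and zero energy resonances}, J. Differential Equations 271 (2021).
\bibitem{FSWY} H. Feng, A. Soffer, Z. Wu and X. Yao, \emph{Decay estimates for higher order elliptic operators}, arXiv:1904.12275.
\bibitem{GT} W. R. Green and E. Toprak, \emph{On the fourth order Schr\"odinger equation in four dimensions: dispersive estimates and zero energy resonances}, arXiv:1810.03678.
\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Semi-Classical Analysis}, International Press, 2013.
\bibitem{HW} A. Hassell and J. Wunsch, \emph{The Schr\"odinger propagator for scattering metrics}, Ann. of Math. 162 (2005).
\bibitem{JZ} Q. Jia and J. Zhang, \emph{The effect of geometric focusing on dispersive estimates for the Schr\"odinger and wave equations}, arXiv:2606.09280.
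\bibitem{JSS} J.-L. Journ\'e, A. Soffer and C. D. Sogge, \emph{Decay estimates for Schr\"odinger operators}, Comm. Pure Appl. Math. 44 (1991).
\bibitem{Ka} V. I. Karpman, \emph{Stabilization of soliton instabilities by higher-order dispersion: fourth-order nonlinear Schr\"odinger-type equations}, Phys. Rev. E 53 (1996).
\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005).
\bibitem{LSY} P. Li, A. Soffer and X. Yao, \emph{Decay estimates for fourth-order Schr\"odinger operators in dimension two}, J. Funct. Anal. 284 (2023).
\bibitem{MF} V. P. Maslov and M. V. Fedoriuk, \emph{Semi-Classical Approximation in Quantum Mechanics}, Reidel, 1981.
\bibitem{MS} J. M\"uller and A. Strohmaier, \emph{The theory of Hahn meromorphic functions, a holomorphic Fredholm theorem and its applications}, arXiv:1205.0236.
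\bibitem{NZ} S. Nonnenmacher and M. Zworski, \emph{Semiclassical resolvent estimates in chaotic scattering}, arXiv:0904.2986.
\bibitem{Sch} W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in dimension two}, Comm. Math. Phys. 257 (2005).
\bibitem{SWY} A. Soffer, Z. Wu and X. Yao, \emph{Decay estimates for bi-Schr\"odinger operators in dimension one}, Ann. Henri Poincar\'e 23 (2022).
\bibitem{ST} G. Staffilani and D. Tataru, \emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients}, Comm. Partial Differential Equations 27 (2002).
\bibitem{SW} A. Strohmaier and A. Waters, \emph{Geometric and obstacle scattering at low energy}, arXiv:1907.01444.
\bibitem{Va} B. R. Vainberg, \emph{Asymptotic Methods in Equations of Mathematical Physics}, Gordon and Breach, 1989.
\bibitem{WY} Z. Wan and X. Yao, \emph{Time-decay estimates for two-dimensional fourth-order Schr\"odinger operators with threshold singularities}, arXiv:2608.18916.
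\end{thebibliography}

\end{document}
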